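\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pk}{\mathbb{P}^k}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}

\title[A short proof of the equivalence of stability notions]{A short proof of the equivalence of stability notions for endomorphisms of $\Pk$}
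\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berteloot and Buff proved that weak stability, partial weak stability and $\mu$-stability are equivalent for holomorphic families of endomorphisms of $\Pk$. We give a short proof whose only dynamical input is the classical theory of a single endomorphism.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $M$ be a connected complex manifold. We consider a \emph{holomorphic family of endomorphisms of $\Pk$}, that is, a holomorphic self-map $f(\lambda,z)=(\lambda,f_\lambda(z))$ of $M\times\Pk$ in which all the $f_\lambda$ have algebraic degree $d\ge2$. We write $\mu_\lambda$ for the equilibrium measure of $f_\lambda$, $J_\lambda$ for its support, and $\cR_n(\lambda)$ for the set of repelling fixed points of $f_\lambda^n$ lying in $J_\lambda$.

\begin{definition}
A \emph{motion of repelling $n$-cycles} is a finite set $\cL^r_n$ of holomorphic maps $\gamma:M\to\Pk$, with $\gamma(\lambda)\in\cR_n(\lambda)$ for all $\lambda$, whose graphs are pairwise disjoint and are mapped to one another by $f$. The family is \emph{partially weakly stable} if there are such motions with $\limsup_n d^{-kn}|\cL^r_n|>0$. It is \emph{asymptotically weakly stable} if they can be chosen with $d^{-kn}|\cL^r_n|\to1$, and \emph{weakly stable} if they can be chosen to pass through all the points of all the sets $\cR_n(\lambda)$.
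\end{definition}

When $k=1$, the $\lambda$-lemma extends the motion of the repelling cycles to the Julia set \cite{MSS,Lyu}. In higher dimension, Berteloot, Bianchi and Dupont \cite{BBD} introduced a substitute, now called \emph{$\mu$-stability}, in which only a set of full measure is required to move (see Section~\ref{SecTools}). They proved it equivalent to weak stability when $k=2$ and in the space of all endomorphisms. Bianchi \cite{Bia} related it to asymptotic weak stability in arbitrary families. Berteloot and Buff \cite{BBu} then showed that all these notions coincide when $M$ is simply connected.

The long part of their proof is the construction of the measurable motion. From the moving cycles one gets the pluriharmonicity of the Lyapunov function, by the approximation formula of \cite{BDM}. The $dd^c$-formula of \cite{BaBe} then bounds the post-critical mass, and \cite{BBr} provides an acritical equilibrium web. This web is made ergodic by Choquet's theorem. Finally one applies \cite[Theorem 4.1]{BBD}, which rests on the exponential contraction of inverse branches around typical graphs. Recently, Bianchi, Ji and Xie \cite{BJX} found a direct way from webs to weak stability, and observed that $M$ need only be connected. To reach $\mu$-stability, they still use Choquet's theorem and \cite[Theorem 4.1]{BBD}, together with \cite[Corollary 1.7]{BBD}, whose proof goes through the Lyapunov function and Misiurewicz parameters.

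The purpose of this note is to do without any of these results. Section~\ref{SecProp} contains a direct proof of the following implication.

\begin{proposition}\label{PropMain}
A partially weakly stable family is $\mu$-stable.
\end{proposition}

In Section~\ref{SecThm} we close the circle and obtain \cite[Theorem 1.3]{BBu}, for any connected parameter space.

\begin{theorem}\label{ThmMain}
For a holomorphic family of endomorphisms of $\Pk$ of degree $d\ge2$ over a connected complex manifold, $\mu$-stability, weak stability, asymptotic weak stability and partial weak stability are equivalent.
\end{theorem}

Our starting point is a uniqueness lemma of \cite{BJX}, which we reprove in a few lines: in a compact invariant family, two graphs cannot meet at a point where the iterates expand. In \cite{BJX} it is used one parameter at a time, whereas $\mu$-stability requires graphs that meet at \emph{no} parameter. The key observation here is that, by Harnack's inequality and Fatou's lemma, a typical graph is expanding at \emph{every} parameter (Lemma~\ref{LemEvery}). Typical graphs are then disjoint. They also avoid the post-critical set automatically, so that the web need not be made acritical or ergodic beforehand. The construction of the web and the unstable manifold argument of Section~\ref{SecThm} are adapted from \cite{BBD,BBu}, and are given in full.

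Section~\ref{SecL}, which is not needed for Theorem~\ref{ThmMain}, recovers the three further characterizations listed in \cite[Theorem 4.1]{BBu}.

\section{Equilibrium webs, laminations, and expanding points}\label{SecTools}

The space $\cO(M,\Pk)$ of holomorphic maps carries the topology of local uniform convergence. For $\gamma$ in this space, $\Gamma_\gamma$ is its graph, $e_\lambda(\gamma):=\gamma(\lambda)$, and $(\cF\gamma)(\lambda):=f_\lambda(\gamma(\lambda))$. Let $C_f$ be the critical hypersurface of $f$ and $G:=\bigcup_{m,n\ge0}f^{-m}(f^n(C_f))$ its grand orbit, so that $f^{-1}(G)=G$. The following notions come from \cite{BBD}.

\begin{definition}\label{DefLam}
An \emph{equilibrium web} is a compactly supported, $\cF$-invariant probability measure $\cM$ on $\cO(M,\Pk)$ with $(e_\lambda)_*\cM=\mu_\lambda$ for all $\lambda$.

An \emph{equilibrium lamination} is a relatively compact set $\cL\subset\cO(M,\Pk)$ such that:
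\begin{itemize}
\item[1.] the graphs of its elements are pairwise disjoint;
\item[2.] for all $\lambda$, $e_\lambda(\cL)$ is a subset of $J_\lambda$ of full $\mu_\lambda$-measure;
\item[3.] the graphs of its elements avoid $G$;
\item[4.] $\cF(\cL)\subset\cL$, and each element of $\cL$ has exactly $d^k$ preimages in $\cL$.
\end{itemize}
The family is \emph{$\mu$-stable} when such a lamination exists.
\end{definition}

Apart from the unstable manifold theorem, the proof of Theorem~\ref{ThmMain} uses four dynamical facts, each about a single map $f_\lambda$. They are all treated in \cite[Section 1]{DS}.
\begin{itemize}
\item[(F1)] The measure $\mu_\lambda$ is invariant, ergodic, and vanishes on pluripolar sets. Moreover $f_\lambda^{-1}(J_\lambda)=J_\lambda$.
\item[(F2)] All the Lyapunov exponents of $\mu_\lambda$ are positive \cite{BrDu1}.
\item[(F3)] $d^{-kn}\sum_{z\in\cR_n(\lambda)}\delta_z\to\mu_\lambda$ \cite{BrDu1}.
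\item[(F4)] If $z$ is not a critical value of any iterate of $f_\lambda$, then $d^{-kn}\sum_{f_\lambda^n(w)=z}\delta_w\to\mu_\lambda$ \cite{BrDu2}.
\end{itemize}

We call $(\lambda,z)$ \emph{expanding} if all the differentials $D_zf_\lambda^n$ are invertible and, for the spherical metric,
\[
\limsup_n\frac1n\ln\|(D_zf_\lambda^n)^{-1}\|<0 .
\]
The expanding points form a Borel set $E\subset M\times\Pk$. It contains the repelling periodic points and, by (F2), $\mu_\lambda$-almost every point of each fibre. The chain rule gives
\begin{equation}\label{EqE}
E=f^{-1}(E)\setminus C_f .
\end{equation}

For the rest of this section, $\cK$ is a compact subset of $\cO(M,\Pk)$ with $\cF(\cK)\subset\cK$. We use the following coordinates near a given $\lambda_0\in M$. Each chart $U_j:=\{|z_i|<2|z_j|\text{ for all }i\}$ of $\Pk$ is a polydisc, on which the euclidean and spherical metrics are equivalent. To $\gamma\in\cK$ we assign the chart $U_j$, where $j$ is the first index of a coordinate of $\gamma(\lambda_0)$ of largest modulus. By equicontinuity, there is a coordinate ball $B\Subset M$ centred at $\lambda_0$ which every $\gamma\in\cK$ maps into its chart. Let $A_n^\gamma(\lambda)$ be the matrix of $D_{\gamma(\lambda)}f^n_\lambda$ in the charts of $\gamma$ and $\cF^n\gamma$. It is holomorphic on $B$, and $\|A_n^\gamma\|\le C^n$ there for some constant $C\ge1$. These matrices may replace the differentials in the definition of expanding points.

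\begin{lemma}[{\cite[Proposition 3.1]{BJX}}]\label{LemUnique}
Two elements of $\cK$ whose graphs meet at an expanding point are equal.
\end{lemma}

\begin{proof}
Suppose that $\gamma\ne\sigma$ meet at an expanding point above $\lambda_0$. They differ on some line of $B$ through $\lambda_0$. In a coordinate $t$ on this line, centred at $\lambda_0$, we have $\sigma(t)-\gamma(t)=t^pv+O(t^{p+1})$ with $p\ge1$ and $v\neq0$. The maps $\cF^n\sigma$ and $\cF^n\gamma$ are read in the same chart, and Taylor's formula gives, for each $n$,
\[
\cF^n\sigma(t)-\cF^n\gamma(t)=t^pA_n^\gamma(\lambda_0)v+O(t^{p+1}).
\]
The left-hand side is bounded on a fixed disc, independently of $n$. By Cauchy's inequalities the vectors $A_n^\gamma(\lambda_0)v$ are bounded. Since $A_n^\gamma(\lambda_0)^{-1}\to0$, we get $v=0$, a contradiction.
\end{proof}

The next lemma is the heart of the proof. Plurisubharmonic functions like the $u_n$ below already appear in \cite[Section 4]{BBD}, where they serve to control inverse branches. We only need a pointwise statement along one forward orbit.

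\begin{lemma}\label{LemEvery}
Let $\gamma\in\cK$ be such that the graphs of all the $\cF^n\gamma$, $n\ge0$, avoid $C_f$. If $(\lambda,\gamma(\lambda))\in E$ for Lebesgue-almost every $\lambda$, then $\Gamma_\gamma\subset E$.
\end{lemma}

\begin{proof}
Fix any $\lambda_0\in M$. The matrices $A_n:=A_n^\gamma$ are invertible on $B$, so we may set
\[
u_n:=\frac1n\ln\|A_n^{-1}\|,\qquad h_n:=k\ln C-\frac1n\ln|\det A_n| .
\]
The function $u_n$ is plurisubharmonic, and $h_n$ is pluriharmonic and nonnegative. The inequality $\|A^{-1}\|\,|\det A|\le\|A\|^{k-1}$ shows that $u_n\le h_n$.

Pick $\lambda_1\in B$ with $(\lambda_1,\gamma(\lambda_1))\in E$. For large $n$ we have $|\det A_n(\lambda_1)|\ge1$, so the sequence $h_n(\lambda_1)$ is bounded. By Harnack's inequality the $h_n$, and hence the $u_n$, are uniformly bounded from above on a smaller ball $B'$ centred at $\lambda_0$. The submean inequality and Fatou's lemma now give
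\[
\limsup_n u_n(\lambda_0)\le\limsup_n\frac1{|B'|}\int_{B'}u_n\le\frac1{|B'|}\int_{B'}\limsup_n u_n<0 .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{PropMain}}\label{SecProp}

We first show how a web yields a lamination, and then construct the web.

\begin{lemma}\label{LemLam}
Let $\cM$ be an equilibrium web. If every element of $\supp\cM$ is a limit of maps whose graphs avoid $C_f$, then there is an equilibrium lamination of full $\cM$-measure.
\end{lemma}

\begin{proof}
The compact set $\cK:=\supp\cM$ satisfies $\cF(\cK)\subset\cK$ and $e_\lambda(\cK)=J_\lambda$ for all $\lambda$. Since $M$ is connected, Hurwitz's theorem, applied to local equations of $C_f$, shows that
\begin{equation}\label{EqH}
\text{the graph of an element of $\cK$ either avoids $C_f$ or is contained in $C_f$.}
\end{equation}
Fix $\lambda_0\in M$ and set
\[
\cL:=\{\gamma\in\cK\;:\;\Gamma_\gamma\subset E\ \text{ and }\ (\lambda_0,\gamma(\lambda_0))\notin G\}.
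\]
We check the four properties of Definition~\ref{DefLam}.

1. This is Lemma~\ref{LemUnique}.

2. For each $\lambda$, we have $(\lambda,\gamma(\lambda))\in E$ for $\cM$-almost every $\gamma$. By Fubini's theorem, $\cM$-almost every $\gamma$ satisfies $(\lambda,\gamma(\lambda))\in E$ for almost every $\lambda$. For such a $\gamma$, no $\cF^n\gamma$ has its graph contained in $C_f$. By \eqref{EqH} these graphs avoid $C_f$, and Lemma~\ref{LemEvery} gives $\Gamma_\gamma\subset E$. The fibre of $G$ above $\lambda_0$ is pluripolar, so $\cL$ has full $\cM$-measure. It thus contains a $\sigma$-compact set of full measure, whose image by any $e_\lambda$ is a Borel set of full $\mu_\lambda$-measure.

3. Let $\gamma\in\cL$, and suppose that $f_\lambda^m(\gamma(\lambda))=f_\lambda^n(c)$ with $(\lambda,c)\in C_f$. Then $c\in J_\lambda$, so $c=\sigma(\lambda)$ for some $\sigma\in\cK$, and $\Gamma_\sigma\subset C_f$ by \eqref{EqH}. The graphs of $\cF^m\gamma$ and $\cF^n\sigma$ meet at a point which is expanding by \eqref{EqE}. Hence $\cF^m\gamma=\cF^n\sigma$. Evaluating at $\lambda_0$ gives $(\lambda_0,\gamma(\lambda_0))\in G$, a contradiction.

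4. The invariance of $E$ and $G$ gives $\cF(\cL)\subset\cL$. Let $\gamma\in\cL$. The point $\gamma(\lambda_0)$ has $d^k$ distinct preimages, all in $J_{\lambda_0}$. Each of them is the value at $\lambda_0$ of some $\sigma\in\cK$, and $\cF\sigma=\gamma$ by Lemma~\ref{LemUnique}. As $\Gamma_\gamma$ avoids $G$, so does $\Gamma_\sigma$. Thus $\Gamma_\sigma\subset E$ by \eqref{EqE}, and $\sigma\in\cL$. By property 1, $\gamma$ has no other preimage in $\cL$.
\end{proof}

Assume now that $f$ is partially weakly stable. As noted in \cite[Proposition 2.2]{BBD}, the periodic points of $\cF$ form a relatively compact set. Indeed, above a small ball $B\subset M$, we may lift $f$ to a holomorphic family of homogeneous polynomial maps $\tilde f_\lambda$ of $\C^{k+1}$. There is $R>1$ such that, for all $\lambda\in B$,
\begin{equation}\label{EqShell}
\|\tilde f_\lambda(x)\|\ge2\|x\|\ \text{ if }\|x\|\ge R,\qquad
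\|\tilde f_\lambda(x)\|\le\tfrac12\|x\|\ \text{ if }\|x\|\le R^{-1}.
\end{equation}
If $\cF^n\gamma=\gamma$, a holomorphic lift $\tilde\gamma:B\to\C^{k+1}\setminus\{0\}$ satisfies $\tilde f_\lambda^n(\tilde\gamma(\lambda))=e^{h(\lambda)}\tilde\gamma(\lambda)$ with $h$ holomorphic. The values of the lift $e^{-h/(d^n-1)}\tilde\gamma$ are periodic points, so they lie in the shell $\{R^{-1}\le\|x\|\le R\}$. Montel's theorem gives the claim.

Choose $\tau>0$ and a subsequence along which $|\cL^r_n|\ge\tau d^{kn}$ and the uniform probability measures on $\cL_n^r$ converge. Their limit $\cM$ is a compactly supported probability measure. It is $\cF$-invariant, because $\cF$ permutes each $\cL_n^r$. We identify its projections by an argument of Berteloot (see \cite[Section 4]{BBu}). Since $e_\lambda$ maps $\cL^r_n$ injectively into $\cR_n(\lambda)$, (F3) gives $(e_\lambda)_*\cM\le\tau^{-1}\mu_\lambda$. The left-hand side is an invariant probability measure, so it equals $\mu_\lambda$ by ergodicity.

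Thus $\cM$ is an equilibrium web. Graphs of repelling periodic points avoid $C_f$, so Lemma~\ref{LemLam} applies and $f$ is $\mu$-stable.\qed

\section{Proof of Theorem \ref{ThmMain}}\label{SecThm}

By (F3), weak stability implies asymptotic weak stability, which implies partial weak stability. In view of Proposition~\ref{PropMain}, it remains to prove that a $\mu$-stable family is weakly stable. We use the unstable manifold argument of \cite[Section 3]{BBu}. Thanks to (F4) it applies to every leaf of the lamination, which spares us the construction of a web carried by the lamination.

Let $\cL$ be an equilibrium lamination and $\cK$ its closure. Then $\cK$ is compact, $\cF(\cK)\subset\cK$, and $e_\lambda(\cK)=J_\lambda$ for all $\lambda$. Let $\lambda_0\in M$ and $z_0\in\cR_n(\lambda_0)$. By Lemma~\ref{LemUnique} there is exactly one $\rho\in\cK$ with $\rho(\lambda_0)=z_0$, and therefore $\cF^n\rho=\rho$. We claim that $\rho(\lambda)$ is a repelling fixed point of $g_\lambda:=f_\lambda^n$ for all $\lambda$.

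\smallskip
\emph{Every $\gamma\in\cL$ has a backward orbit under $\cF^n$ converging to $\rho$.}
By property 3 and (F4), the iterated $g_{\lambda_0}$-preimages of $\gamma(\lambda_0)$ enter every neighbourhood of $z_0$. Continuing with the contracting local inverse of $g_{\lambda_0}$ at $z_0$, we get points $x_j\to z_0$ with $x_0=\gamma(\lambda_0)$ and $g_{\lambda_0}(x_{j+1})=x_j$. By properties 1 and 4, the $d^k$ preimages in $\cL$ of any $\sigma\in\cL$ pass through all the $f_{\lambda_0}$-preimages of $\sigma(\lambda_0)$. Hence there are $\gamma_j\in\cL$ with
\[
\gamma_0=\gamma,\qquad \cF^n\gamma_{j+1}=\gamma_j,\qquad\gamma_j(\lambda_0)=x_j .
\]
Any cluster value of $(\gamma_j)$ in $\cK$ takes the value $z_0$ at $\lambda_0$. Thus $\gamma_j\to\rho$.

\smallskip
\emph{If the claim fails, some $\rho(\lambda_1)$ is hyperbolic and not repelling.}
In that case the nonempty open set $V$ of parameters where $\rho(\lambda)$ is repelling has a boundary point $a$. On a small ball $B$ around $a$, the differential of $g_\lambda$ at $\rho(\lambda)$ is given by an invertible holomorphic matrix $A(\lambda)$, with eigenvalues $w_i(\lambda)$. The logarithm $u$ of the spectral radius of $A^{-1}$ is continuous and plurisubharmonic. It vanishes at $a$ and is negative on $V\cap B$, so the open set $\{u>0\}$ is nonempty by the maximum principle. The real analytic function
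\[
\det(I-A\otimes\overline A)=\prod_{i,j}(1-w_i\overline{w_j})
\]
does not vanish on $V\cap B$, so it is nonzero at some $\lambda_1\in\{u>0\}$. No eigenvalue of $A(\lambda_1)$ has modulus $0$ or $1$, and at least one has modulus less than $1$.

\smallskip
The local unstable manifold $W$ of $g_{\lambda_1}$ at $\rho(\lambda_1)$ is then a complex manifold of dimension less than $k$, possibly a point. It contains the tail of every backward orbit converging to $\rho(\lambda_1)$. By the first step,
\[
e_{\lambda_1}(\cL)\subset\bigcup_{j\ge0}g_{\lambda_1}^j(W).
\]
The left-hand side has full $\mu_{\lambda_1}$-measure and the right-hand side is pluripolar. This contradicts (F1) and proves the claim.

Since $\lambda_0$ and $z_0$ were arbitrary, the $\cF$-invariant set
\[
\cL^r_n:=\{\rho\in\cK:\rho(\lambda)\in\cR_n(\lambda)\text{ for all }\lambda\}
\]
passes through every point of every $\cR_n(\lambda)$. Its graphs are pairwise disjoint by Lemma~\ref{LemUnique}; in particular, exact periods are constant along them. Hence $f$ is weakly stable.\qed

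\section{The Lyapunov function and the ramification current}\label{SecL}

Let $L(\lambda):=\int\ln|\Jac f_\lambda|\,d\mu_\lambda$, a finite plurisubharmonic function on $M$ \cite{BaBe}. Together with Theorem~\ref{ThmMain}, the following statement is \cite[Theorem 4.1]{BBu}.

\begin{theorem}\label{ThmL}
If $M$ is simply connected, the properties in Theorem~\ref{ThmMain} are equivalent to each of the following:
\begin{itemize}
\item[1)] $dd^cL=0$ on $M$;
\item[2)] the mass $\|f^n_*[C_f]\|_{U\times\Pk}$ is $O(d^{(k-1)n})$ for each open set $U\Subset M$;
\item[3)] the series $\sum_{n\ge0}d^{-kn}f^n_*[f(C_f)]$ has locally finite mass on $M\times\Pk$.
\end{itemize}
\end{theorem}

Here we use two more facts. The measure $\mu_\lambda$ depends continuously on $\lambda$, because the Green function is jointly continuous. Moreover, by \cite[Lemma 3.13]{BBD}, there is $\alpha>0$ such that, for each open set $U\Subset M$,
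\[
\|f^n_*[C_f]\|_{U\times\Pk}=\alpha\,d^{kn}\|dd^cL\|_U+O(d^{(k-1)n}).
\]
As $[f(C_f)]$ and $f_*[C_f]$ are comparable above $U$, this estimate shows that 1), 2) and 3) are equivalent. To deduce stability from them we count inverse branches, as in \cite{BrDu2,BBr}. Theorem~\ref{ThmMain} lets us do so over a single disc, which avoids the Sibony--Wong extension theorem used in \cite{BBr}.

\begin{proof}
\emph{Stability implies} 1). Let $\cM$ be the web of Section~\ref{SecProp}, and use the coordinates of Section~\ref{SecTools} with $\cK=\supp\cM$. For $\lambda\in B$, the functions $\ln|\Jac f_\lambda(\gamma(\lambda))|$ and $\ln|\det A_1^\gamma(\lambda)|$ differ by $b_\lambda(\cF\gamma)-b_\lambda(\gamma)$, where $b_\lambda$ is a bounded Borel function coming from the density of the spherical volume in the charts. By invariance of $\cM$,
\[
L(\lambda)=\int\ln|\det A_1^\gamma(\lambda)|\,d\cM(\gamma).
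\]
Almost every graph avoids $C_f$. So $L$ is an average of pluriharmonic functions with a common upper bound, and is pluriharmonic (compare \cite[Proposition 3.5]{BBD}).

\smallskip
\emph{If $\dim M=1$, then} 2) \emph{implies weak stability near each $\lambda_0$.}
Let $D\Subset M$ be a disc around $\lambda_0$ on which \eqref{EqShell} holds. Let $N_n(z)$ be the number of points $(\lambda,c)\in C_f$ with $\lambda\in D$ and $f^n_\lambda(c)=z$. Since $\dim C_f=k$, the change of variables formula and 2) show that the integral of $N_n$ over $\Pk$ is $O(d^{(k-1)n})$. Hence
\[
\sum_{n\ge0}d^{-kn}N_{n+1}(z)<\infty
\]
for almost every $z$. Fix such a $z$ which is not a critical value of any iterate of $f_{\lambda_0}$. None of the points counted lies above $\lambda_0$, so after shrinking $D$ the sum is less than $1$.

Let $\cS_0\subset\cO(D,\Pk)$ consist of the constant map $z$. Let $\cS_{n+1}$ consist of the $\cF$-preimages of those elements of $\cS_n$ whose graphs avoid $f(C_f)$. As $D$ is simply connected, each such element has $d^k$ preimages, whose graphs are disjoint and avoid $C_f$. By induction the graphs in $\cS_n$ are pairwise disjoint, so at most $N_{n+1}(z)$ of them meet $f(C_f)$. The measures $m_n:=d^{-kn}\sum_{\sigma\in\cS_n}\delta_\sigma$ therefore satisfy
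\[
\cF_*m_{n+1}\le m_n,\qquad \|m_n-\cF_*m_{n+1}\|\le d^{-kn}N_{n+1}(z),
\]
and their masses decrease to some $\tau>0$.

Each $\sigma\in\cS_n$ has a lift which $\tilde f^n_\lambda$ sends to a constant unit vector. By \eqref{EqShell} and Montel's theorem, $\bigcup_n\cS_n$ is relatively compact. A cluster value $\cM$ of $(\tau n)^{-1}(m_1+\dots+m_n)$ is thus a compactly supported invariant probability measure. As all the $N_n(z)$ are finite, (F4) applies to $z$ for all but countably many $\lambda\in D$. For these it gives $(e_\lambda)_*\cM\le\tau^{-1}\mu_\lambda$, and so $(e_\lambda)_*\cM=\mu_\lambda$ by ergodicity. By continuity this holds on all of $D$. Lemma~\ref{LemLam} and Theorem~\ref{ThmMain} show that $f$ is weakly stable over $D$.

\smallskip
\emph{In general,} 1) \emph{implies weak stability.}
Condition 1) passes to holomorphic discs in $M$, so $f$ is locally weakly stable along each of them. In particular $|\cR_n(\lambda)|$ is constant on $M$. Continue a point of $\cR_n(\lambda_0)$ as a repelling fixed point $w(\lambda)$ of $f^n_\lambda$ over a ball $B$ centred at $\lambda_0$. On a line of $B$ through $\lambda_0$, the sets $\cR_n(\lambda)$ are locally given by finitely many graphs. By the implicit function theorem, each of these coincides with $w$ or is disjoint from it. The condition $w(\lambda)\in\cR_n(\lambda)$ is therefore open and closed on each such line, and so holds on $B$. It follows that $\{(\lambda,z):z\in\cR_n(\lambda)\}$ is a finite unramified covering of $M$. As $M$ is simply connected, it is a union of disjoint graphs.
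\end{proof}

\begin{thebibliography}{BrDu2}

\bibitem[BaBe]{BaBe} G. Bassanelli and F. Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\Pk$}, J. Reine Angew. Math. 608 (2007), 201--235.

\bibitem[BBD]{BBD} F. Berteloot, F. Bianchi and C. Dupont, \emph{Dynamical stability and Lyapunov exponents for holomorphic endomorphisms of $\Pk$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 51 (2018), 215--262.

\bibitem[BBr]{BBr} F. Berteloot and M. Br\'evard, \emph{Ramification current, post-critical normality and stability of holomorphic endomorphisms of $\Pk$}, arXiv:2211.13636.

\bibitem[BBu]{BBu} F. Berteloot and X. Buff, \emph{On the stability of holomorphic families of endomorphisms of $\Pk$}, arXiv:2501.07675.

\bibitem[BDM]{BDM} F. Berteloot, C. Dupont and L. Molino, \emph{Normalization of bundle holomorphic contractions and applications to dynamics}, Ann. Inst. Fourier 58 (2008), 2137--2168.

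\bibitem[Bia]{Bia} F. Bianchi, \emph{Misiurewicz parameters and dynamical stability of polynomial-like maps of large topological degree}, Math. Ann. 373 (2019), 901--928.

\bibitem[BJX]{BJX} F. Bianchi, Z. Ji and J. Xie, \emph{Equilibrium webs and stability for arbitrary families of endomorphisms of projective spaces}, arXiv:2611.06211.

\bibitem[BrDu1]{BrDu1} J.-Y. Briend and J. Duval, \emph{Exposants de Liapounoff et distribution des points p\'eriodiques d'un endomorphisme de $\C\Pk$}, Acta Math. 182 (1999), 143--157.

\bibitem[BrDu2]{BrDu2} J.-Y. Briend and J. Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\Pk(\C)$}, Publ. Math. Inst. Hautes \'Etudes Sci. 93 (2001), 145--159.

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, in Holomorphic dynamical systems, Lecture Notes in Math. 1998, Springer, 2010, 165--294.

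\bibitem[Lyu]{Lyu} M. Lyubich, \emph{Some typical properties of the dynamics of rational mappings}, Russian Math. Surveys 38 (1983), no. 5, 154--155.

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 16 (1983), 193--217.

\end{thebibliography}

\end{document}
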